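\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\dist}{\operatorname{dist}}

\title[Sharp bulging criteria for Baker domains]{Sharp bulging criteria for Baker domains of transcendental skew products}
\author{Claude}
\date{Autonomous unpublished manuscript}

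\begin{document}

\begin{abstract}
We determine when the Baker domain of Fatou's function, lying in an attracting invariant fiber of a skew product of $\C^2$, bulges. Over a superattracting fiber the answer is a doubly exponential growth condition on the perturbation, and it extends to every invariant Baker domain of every entire function. Over a geometrically attracting fiber, bulging holds exactly when nearby orbits stay at bounded distance from those in the fiber. This gives the sharp exponential threshold for the growth of the perturbation. At the threshold, bulging can depend on the Brjuno condition.
\end{abstract}

\maketitle

\section{Introduction}

We consider holomorphic skew products of $\C^2$ with an attracting invariant fiber, written as
\begin{equation}\label{eq:F}
F(z,w)=\bigl(f(z)+wh(z,w),\,g(w)\bigr).
\end{equation}
Here $f$, $g$ and $h$ are entire, $g$ is non-constant, $g(0)=0$, and $\lambda:=g'(0)$ satisfies $|\lambda|<1$. On the fiber $\{w=0\}$ the map $F$ acts as $f$, and all nearby fibers are attracted to this one. A basic question is which of the stable regions of $f$ remain stable under the perturbation $wh(z,w)$.

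\begin{defn}[Bulging]
A Fatou component of $f$ \emph{bulges} if, viewed as a subset of $\{w=0\}$, it is contained in the Fatou set of $F$.
\end{defn}

By work of Lilov \cite{Lilov} and Ji \cite{Ji}, attracting basins, parabolic basins and Siegel disks always bulge. In a Baker domain, orbits travel to infinity, and the growth of $h$ competes with the contraction of $g$. Benini, Potthink and Raissy showed that either side can prevail.

\begin{thm}[\cite{BPR}]\label{thm:BPR}
Let $B$ be the Baker domain of $f(z)=z+1+e^{-z}$. Then $B$ bulges if $h$ has order less than $1$ in $z$, or if $\lambda=0$ and $h$ has finite order in $z$. For every $g$ there is an entire function $h=h(z)$ for which $B$ does not bulge.
\end{thm}

Potthink and Raissy \cite{PR} extended the last statement to every Fatou component with an unbounded orbit. In both papers the perturbation which prevents bulging is produced by Runge approximation. Potthink \cite{Pot} then constructed perturbations for which no point of the component lies in the Fatou set of $F$, and Baker domains of which only a part does. He also characterized the bulging of the basin of infinity when $f$ is a polynomial and $h$ is polynomial in $z$. For Baker domains, the problem of characterizing the perturbations which allow bulging is raised in \cite[Section 3]{BPR}. As far as we know, no necessary condition on the growth of $h$ has been available.

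In this paper we give such a characterization. Write $(z_n,w_n)=F^n(z,w)$. For $0<\epsilon<1$ put
\[
r_n(\epsilon):=\begin{cases}\epsilon|\lambda|^n&\text{if }\lambda\neq0,\\ \epsilon^{d^n}&\text{if $g$ vanishes to order $d\ge2$ at $0$.}\end{cases}
\]
Up to a change of $\epsilon$, this is the size of $w_n$ when $|w|=\epsilon$. Orbits in the Baker domain of $z+1+e^{-z}$ move like $n+O(1)$, so the relevant size of the perturbation at time $n$ is
\[
S_n(R,\epsilon):=\max\bigl\{|wh(z,w)| : |z-n|\le R,\ |w|\le r_n(\epsilon)\bigr\}.
\]
Recall that an irrational number is a \emph{Brjuno number} if the denominators $q_k$ of its continued fraction convergents satisfy $\sum_k q_k^{-1}\log q_{k+1}<\infty$.

\begin{mainthm}
Let $f(z)=z+1+e^{-z}$, let $B$ be its Baker domain, and let $F$ be as in \eqref{eq:F}.
\begin{enumerate}
\item Suppose that $\lambda=0$. Then $B$ bulges if and only if for every $R>0$ there is $\epsilon$ with $\sup_n S_n(R,\epsilon)<\infty$.
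\item Suppose that $\lambda\ne0$. Then $B$ bulges if and only if the functions $z_n-n$, $n\ge 0$, are uniformly bounded near each point of $B\times\{0\}$. Moreover:
\begin{itemize}
\item if for every $R>0$ there is $\epsilon$ with $\sum_n S_n(R,\epsilon)<\infty$, then $B$ bulges;
\item if $B$ bulges, then for every $R>0$ there is $\epsilon$ with $\sup_n S_n(R,\epsilon)<\infty$.
\end{itemize}
\item Suppose that $\lambda\neq0$ and $h(z,w)=e^{cz}$ with $c\in\C$. Then $B$ bulges if and only if either $|\lambda e^c|<1$, or $\lambda e^c=e^{2\pi i\theta}$ with $\theta$ a Brjuno number.
\end{enumerate}
\end{mainthm}

The equivalence in (2) is a condition on orbits, and (3) shows that it cannot be replaced by a condition on $|h|$ and $|g|$. Indeed, for real $\theta$, the Baker domain bulges for
\[
(z,w)\longmapsto\bigl(z+1+e^{-z}+we^z,\ e^{-1+2\pi i\theta}w\bigr)
\]
exactly when $\theta$ is a Brjuno number. These maps also give explicit non-bulging examples of order $1$. The Brjuno condition is known to govern bulging over elliptic fibers \cite{PetersRaissy}. Here it appears over an attracting fiber.

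The Main Theorem yields the optimal form of both growth hypotheses in Theorem~\ref{thm:BPR}. Fix any $\eta>0$ and let $M_h(r):=\max\{|h(z,w)|:|z|\le r,\ |w|\le\eta\}$.

\begin{cor}\label{cor:growth}
Let $f$, $B$ and $F$ be as in the Main Theorem.
\begin{enumerate}
\item If $\lambda\ne0$ and $\sum_n|\lambda|^nM_h(n)<\infty$, then $B$ bulges. The converse holds whenever $0<\lambda<1$ and $h=h(z)$ has non-negative Taylor coefficients.
\item If $\lambda=0$ and $\log^+M_h(n)=O(d^n)$, then $B$ bulges. If $\lambda=0$ and $h=h(z)$, then $B$ bulges if and only if $\log^+|h(z)|=O(d^{\Re z})$ on every half-strip $\{\Re z\ge0,\ |\Im z|\le L\}$.
\end{enumerate}
\end{cor}

For example, if $\lambda=0$ and $h(z)=\exp(e^{cz})$ with $c>0$, then $B$ bulges exactly when $c\le\log d$.

Part (1) of the Main Theorem does not depend on the special form of $f$. For a compact set $K\subset\C$, let
\[
m_n(K,\epsilon):=\max\bigl\{|wh(z,w)| : z\in f^n(K),\ |w|\le r_n(\epsilon)\bigr\}.
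\]

\begin{thm}\label{thm:general}
Let $B$ be an invariant Baker domain of a transcendental entire function $f$, and let $F$ be as in \eqref{eq:F} with $\lambda=0$. Then $B$ bulges if and only if for every compact $K\subset B$ there is $\epsilon$ with $\sup_n m_n(K,\epsilon)<\infty$.
\end{thm}

Our sufficient conditions refine the estimate along orbits used in \cite{BPR}. The main difficulty is necessity when $\lambda\neq0$. Normality gives a polynomial bound on $z_n-n$ near the fiber, and we have to improve it to a uniform one. We show that once an orbit has drifted far from its expected position, the drift of nearby orbits is frozen, and in fact has been frozen since an earlier time. Thus a large drift cannot occur for a first time. For part (3) we reduce to the map $v\mapsto\mu ve^v$ and apply a theorem of Geyer \cite{Geyer}.

\subsection*{Structure of the paper} Section~\ref{sec:prelim} collects what we need about normality and Baker domains. The sufficient conditions for bulging are proved in Section~\ref{sec:bulging} and the necessary ones in Section~\ref{sec:nonbulging}. Section~\ref{sec:threshold} contains the proofs of Corollary~\ref{cor:growth} and of part (3) of the Main Theorem.

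\subsection*{Notation} The open and closed disks with center $a$ and radius $r$ are $\D(a,r)$ and $\cD(a,r)$, and $\D=\D(0,1)$. We regard $z_n=z_n(z,w)$ as a function of the initial point, and we set
\[
q_n(z,w):=w_nh(z_n,w_n)=z_{n+1}-f(z_n).
\]

\section{Preliminaries: Normality, Baker domains, the base map}\label{sec:prelim}

\subsection{Normality}
As in \cite{ABFP,BPR}, the Fatou set of $F$ consists of the points near which the iterates form a normal family of maps into $\P^2$. Let $B$ be an invariant Baker domain of $f$, that is, an invariant Fatou component on which $f^n\to\infty$. The next lemma is a two-variable form of a classical distortion estimate for escaping orbits (compare \cite[Lemma 7]{Bergweiler}).

\begin{lem}\label{lem:normal}
Let $a\in B$. Then $(a,0)$ belongs to the Fatou set of $F$ if and only if $z_n\to\infty$ uniformly near $(a,0)$. In that case there is a neighbourhood of $(a,0)$ on which $|z_n|\le|f^n(a)|^2$ for all large $n$.
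\end{lem}

\begin{proof}
If $z_n\to\infty$ uniformly near $(a,0)$, then $F^n\to[1:0:0]$ there, because $w_n\to0$. Conversely, suppose that the iterates are normal near $(a,0)$. They are then equicontinuous, and $F^n(a,0)\to[1:0:0]$. So there is a ball centered at $(a,0)$ on which $|z_n|>2$ for all large $n$. On this ball $\log|z_n|$ is positive and harmonic. On a smaller ball, independent of $n$, Harnack's inequality gives
\[
\tfrac12\log|f^n(a)|\le\log|z_n|\le2\log|f^n(a)|.\qedhere
\]
\end{proof}

In particular, if $(f^k(a),0)$ is in the Fatou set of $F$ for some $k$, then so is $(a,0)$.

\subsection{Baker domains and absorbing domains}
A simply connected domain $V\subset B$ is \emph{absorbing} if $f(V)\subset V$ and every compact subset of $B$ is mapped into $V$ by some iterate of $f$. Baker domains of entire functions are simply connected \cite{Baker}. Hence, by Cowen's theorem on self-maps of the disk without fixed points \cite[Theorem 3.2]{Cowen}, $B$ has an absorbing domain on which $f$ is injective.

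\begin{lem}\label{lem:koebe}
Let $V$ be an absorbing domain on which $f$ is injective, let $\D(a,4r)\subset V$, and put $\alpha_n:=|(f^n)'(a)|$.
\begin{enumerate}
\item There is $C>0$ such that $\alpha_n\ge e^{-Cn}$ and $|f^n(a)|\le e^{C(n+1)}$ for all $n\ge0$.
\item Suppose that an orbit of $F$ satisfies $z_n=f^n(\zeta_n)$ with $\zeta_n\in\cD(a,2r)$, and that $30|q_n|\le r\alpha_{n+1}$. Then $z_{n+1}=f^{n+1}(\zeta_{n+1})$ for a point $\zeta_{n+1}$ with
\[
|\zeta_{n+1}-\zeta_n|\le30|q_n|/\alpha_{n+1}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
All iterates of $f$ are univalent on $V$. By Koebe's distortion theorem, $|(f^n)'|$ is comparable to $\alpha_n$, uniformly in $n$, along a fixed smooth path from $a$ to $f(a)$ in $V$. Since $\alpha_{n+1}=|(f^n)'(f(a))|\,|f'(a)|$, the ratio $\alpha_{n+1}/\alpha_n$ is bounded above and away from zero. Integration along the path gives $|f^{n+1}(a)-f^n(a)|=O(\alpha_n)$. This proves (1).

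The distortion theorem on $\D(a,4r)$ gives $|(f^{n+1})'(\zeta_n)|\ge\frac4{27}\alpha_{n+1}$. By the one-quarter theorem, for $0<s\le r$ the image of $\D(\zeta_n,s)$ under $f^{n+1}$ contains the closed disk of radius $s\alpha_{n+1}/30$ about $f^{n+1}(\zeta_n)$. As $z_{n+1}=f^{n+1}(\zeta_n)+q_n$, this proves (2).
\end{proof}

For Fatou's function we have more explicit information.

\begin{lem}\label{lem:fatou}
Let $f(z)=z+1+e^{-z}$. The half-plane $V=\{\Re z>1\}$ is an absorbing domain for $B$, and $f$ is injective on it. For $z\in V$ we have $\inf_n|(f^n)'(z)|>0$ and
\begin{equation}\label{eq:fatou}
|f^n(z)-z-n|\le3e^{-\Re z}\qquad(n\ge0).
\end{equation}
Moreover:
\begin{enumerate}
\item for each compact $K\subset B$ there is $R$ such that $m_n(K,\epsilon)\le S_n(R,\epsilon)$ for all $n$ and $\epsilon$;
\item if $k\ge R+3$ is an integer and $K=\cD(k,R+1)$, then $S_{n+k}(R,\epsilon)\le m_n(K,\epsilon)$ for all $n$ and $\epsilon$.
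\end{enumerate}
\end{lem}

\begin{proof}
That $V$ is absorbing is well known; see \cite[Section 2.2]{BPR}. Injectivity holds because $V$ is convex and $\Re f'>0$ on $V$. For $z\in V$ we have $\Re f^n(z)\ge\Re z+n/2$. This gives \eqref{eq:fatou}, and it shows that the product $(f^n)'(z)=\prod_{i<n}(1-e^{-f^i(z)})$ is bounded away from zero.

For compact $K\subset B$, it follows that there is $R$ with $f^n(K)\subset\cD(n,R)$ for all $n$, which gives (1). In (2) we have $|f^n(z)-z-n|<1/2$ on $K$, so $f^n(K)\supset\cD(n+k,R)$ by Rouch\'e's theorem. Since $r_{n+k}(\epsilon)\le r_n(\epsilon)$, the inequality follows.
\end{proof}

By this lemma, part (1) of the Main Theorem is a special case of Theorem~\ref{thm:general}.

\subsection{The base map}
By the theorems of Koenigs and B\"ottcher \cite[\S\S8--9]{Milnor}, $g$ is conformally conjugate near $0$ to $w\mapsto\lambda w$ or to $w\mapsto w^d$. The conjugacy changes $|w|$ by a bounded factor. Hence there is $C_g\ge1$ such that, for all small $\epsilon$ and all $n\ge0$,
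\begin{equation}\label{eq:base}
\cD\bigl(0,r_n(\epsilon/C_g)\bigr)\subset g^n\bigl(\D(0,\epsilon)\bigr)\subset\D\bigl(0,r_n(C_g\epsilon)\bigr).
\end{equation}
We also note that, by the Schwarz lemma in $w$,
\begin{equation}\label{eq:schwarz}
m_n(K,\epsilon')\le\frac{r_n(\epsilon')}{r_n(\epsilon)}\,m_n(K,\epsilon)\le\frac{\epsilon'}{\epsilon}\,m_n(K,\epsilon)\qquad(0<\epsilon'<\epsilon).
\end{equation}

\section{Bulging Baker domains}\label{sec:bulging}

The following criterion applies to any invariant Baker domain and any attracting fiber.

\begin{prop}\label{prop:suff}
Let $V\subset B$ be an absorbing domain on which $f$ is injective. Suppose that every $a\in V$ has a compact neighbourhood $K\subset V$ such that, for some $\epsilon$,
\begin{equation}\label{eq:sum}
\sum_{n\ge0}\frac{m_n(K,\epsilon)}{|(f^{n+1})'(a)|}<\infty.
\end{equation}
Then $B$ bulges.
\end{prop}

\begin{proof}
Fix $a\in V$, and choose $r$ with $\D(a,4r)\subset K$. By \eqref{eq:schwarz} we may decrease $\epsilon$ so that the sum in \eqref{eq:sum} is at most $r/30$. Let $|z-a|<r$ and $|w|<\epsilon/C_g$. Then $|w_n|<r_n(\epsilon)$ by \eqref{eq:base}. We claim that $z_n=f^n(\zeta_n)$, where
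\[
|\zeta_n-z|\le30\sum_{i<n}\frac{m_i(K,\epsilon)}{\alpha_{i+1}}\le r.
\]
This holds for $n=0$. If it holds for $n$, then $\zeta_n\in\cD(a,2r)\subset K$, so $|q_n|\le m_n(K,\epsilon)$. Lemma~\ref{lem:koebe}(2) then gives the claim for $n+1$.

Thus $z_n\in f^n(K)$, and $z_n\to\infty$ uniformly near $(a,0)$. By Lemma~\ref{lem:normal}, $V\times\{0\}$ lies in the Fatou set of $F$. Since $V$ is absorbing, so does $B\times\{0\}$.
\end{proof}

\begin{cor}\label{cor:suff}
The condition in Theorem~\ref{thm:general} implies that $B$ bulges. So does the summability condition in part \textup{(2)} of the Main Theorem.
\end{cor}

\begin{proof}
If $\lambda=0$ and $m_n(K,\epsilon)$ is bounded, then $m_n(K,\epsilon/2)=O(2^{-d^n})$ by \eqref{eq:schwarz}. Together with Lemma~\ref{lem:koebe}(1), this gives \eqref{eq:sum} for $\epsilon/2$. In the second case, \eqref{eq:sum} follows from Lemma~\ref{lem:fatou}.
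\end{proof}

\section{Non-bulging Baker domains}\label{sec:nonbulging}

We now prove that $B$ does not bulge when the conditions of Theorem~\ref{thm:general} or of part (2) of the Main Theorem fail.

\subsection{Superattracting fibers}
Here the key fact is that $q_n$ vanishes to order at least $d^n$ along $\{w=0\}$. A crude bound on $q_n$ therefore becomes a very good one after a tiny reduction of the radius.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
One implication is in Corollary~\ref{cor:suff}. Suppose that $B$ bulges. Let $V$ be an absorbing domain on which $f$ is injective, and let $a\in V$. By Lemmas~\ref{lem:normal} and~\ref{lem:koebe}, there are small $r,\epsilon_0>0$ and a constant $C>0$ such that $\D(a,4r)\subset V$ and, for all $n\ge0$,
\begin{equation}\label{eq:crude}
\alpha_n\ge e^{-Cn},\qquad |z_n|\le e^{C(n+1)}\quad\text{on }\cD(a,2r)\times\cD(0,\epsilon_0).
\end{equation}
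Choose $A\ge C+1$ so large that $60e^{(2C-A)(n+2)}\le 2^{-n-2}r$ for all $n\ge0$, and define
\[
\epsilon_{n+1}:=\epsilon_n\exp\bigl(-A(n+2)d^{-n}\bigr).
\]
Since $d\ge2$, these radii decrease to a limit $\epsilon_\infty>0$.

We prove by induction that, on $\cD(a,r)\times\cD(0,\epsilon_n)$,
\begin{equation}\label{eq:induction}
z_n=f^n(\zeta_n)\quad\text{with}\quad|\zeta_n-z|\le\tfrac r2(1-2^{-n}).
\end{equation}
This is clear for $n=0$. Assume it for $n$. Then $q_n=z_{n+1}-f^{n+1}(\zeta_n)$, and $f^{n+1}(\zeta_n)=z_{n+1}(\zeta_n,0)$. So \eqref{eq:crude} gives $|q_n|\le2e^{C(n+2)}$ on $\cD(a,r)\times\cD(0,\epsilon_n)$. As $q_n$ is divisible by $w^{d^n}$, the Schwarz lemma yields
\begin{equation}\label{eq:qn}
|q_n|\le2e^{(C-A)(n+2)}<1\qquad\text{on }\cD(a,r)\times\cD(0,\epsilon_{n+1}).
\end{equation}
On this set $30|q_n|/\alpha_{n+1}\le2^{-n-2}r$, and Lemma~\ref{lem:koebe}(2) gives \eqref{eq:induction} for $n+1$.

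Fix $|w|<\epsilon_\infty$. The map $z\mapsto\zeta_n=(f^n|_V)^{-1}(z_n(z,w))$ is holomorphic, and it differs from the identity by less than $r/2$ on $\cD(a,r)$. By Rouch\'e's theorem its image contains $\D(a,r/2)$. Hence
\[
F^n\bigl(\D(a,r)\times\D(0,\epsilon_\infty)\bigr)\supset f^n\bigl(\D(a,r/2)\bigr)\times g^n\bigl(\D(0,\epsilon_\infty)\bigr).
\]
By \eqref{eq:qn} and \eqref{eq:base}, the disk $K_a:=\cD(a,r/4)$ satisfies $m_n(K_a,\epsilon_\infty/C_g)\le1$ for all $n$.

Finally, let $K\subset B$ be compact. For some $k$, the set $f^k(K)$ is covered by finitely many disks $K_a$. For small $\epsilon$ it follows that $m_n(K,\epsilon)\le1$ for all $n\ge k$.
\end{proof}

\subsection{Geometrically attracting fibers}
From now on $f(z)=z+1+e^{-z}$ and $\lambda\neq0$.

\begin{thm}\label{thm:rigid}
If $B$ bulges, then the functions $z_n-n$ are uniformly bounded near each point of $B\times\{0\}$.
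\end{thm}

We first explain how this completes the proof of part (2) of the Main Theorem.

\begin{proof}[Proof of the Main Theorem, part \textup{(2)}]
The equivalence follows from Theorem~\ref{thm:rigid} and Lemma~\ref{lem:normal}. The sufficient condition is in Corollary~\ref{cor:suff}.

Suppose that $B$ bulges, and let $R>0$. Take an integer $k\ge R+3$ and let $K=\cD(k,R+1)$. By Theorem~\ref{thm:rigid} and compactness, the functions $z_n(z,w)-f^n(z)$ are uniformly bounded on $K\times\D(0,\epsilon)$ for some $\epsilon$. They vanish for $w=0$, so by the Schwarz lemma we may decrease $\epsilon$ and assume that they are bounded by $1/4$. By \eqref{eq:fatou}, we then have $|z_n-z-n|\le3/4$ on $K\times\D(0,\epsilon)$. Consequently
\[
|q_n|=|z_{n+1}-z_n-1-e^{-z_n}|\le5/2
\]
on this set. By Rouch\'e's theorem, its image under $F^n$ contains $\cD(n+k,R)\times g^n(\D(0,\epsilon))$. Now \eqref{eq:base} gives $S_{n+k}(R,\epsilon/C_g)\le5/2$ for all $n$.
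\end{proof}

To prove Theorem~\ref{thm:rigid}, we replace $w$ by the Koenigs coordinate of $g$. Thus, for some $\epsilon_*>0$,
\[
F(z,w)=\bigl(z+1+P(z,w),\,\lambda w\bigr)\quad\text{on }\C\times\D(0,\epsilon_*),\qquad P(z,0)=e^{-z}.
\]
Write $\lambda=e^\ell$ with $|\Im\ell|\le\pi$, and put $\lambda^t:=e^{\ell t}$ and $\gamma:=-\Re\ell>0$. We need two lemmas. The first one interpolates orbits holomorphically in time.

\begin{lem}\label{lem:time}
Suppose that $B$ bulges, and let $L\ge2$. There are $x_0,\epsilon,C_0>0$ and a holomorphic function $U$ on $\Sigma\times\D$, where
\[
\Sigma:=\{t\in\C:\Re t>x_0,\ |\Im t|<L\},
\]
with the following properties. The map $\Psi(t,v):=(t+U(t,v),\epsilon\lambda^tv)$ takes values in $\C\times\D(0,\epsilon_*)$, and for all $(t,v)\in\Sigma\times\D$ and $n\ge0$,
\begin{gather}
F(\Psi(t,v))=\Psi(t+1,v),\label{eq:conj}\\
|U(t,v)|\le C_0(\Re t)^2,\label{eq:poly}\\
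|U(t,0)|\le1/5,\qquad|U(t+n,0)-U(t,0)|\le4e^{-\Re t}.\label{eq:fiber}
\end{gather}
\end{lem}

The second lemma is the heart of the argument.

\begin{lem}\label{lem:key}
If $L\ge\max\{2,64/\gamma\}$, then the function $U$ of Lemma~\ref{lem:time} is bounded on $\{t\in\Sigma:|\Im t|\le L-1\}\times\D(0,1/2)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $a_0\in B$. By Lemma~\ref{lem:fatou} we can choose $L\ge\max\{2,64/\gamma\}$ with $|\Im f^n(a_0)|\le L-3$ for all $n$. Apply Lemma~\ref{lem:time}, and choose $k$ such that $a:=f^k(a_0)$ satisfies $\Re a>x_0+1$. Since $F^k$ is continuous, it suffices to bound $z_n-n$ near $(a,0)$.

For small $w$ and all $t\in\cD(a,1)$, the number $v(t):=\lambda^{-t}w/\epsilon$ lies in $\D(0,1/2)$, and $|U(t,v(t))|\le1/4$ by \eqref{eq:fiber} and continuity. By Rouch\'e's theorem, for each $z\in\D(a,1/2)$ there is $t\in\D(a,1)$ with $(z,w)=\Psi(t,v(t))$. By \eqref{eq:conj},
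\[
z_n(z,w)-n=t+U(t+n,v(t)).
\]
This is uniformly bounded by Lemma~\ref{lem:key}.
\end{proof}

It remains to prove the two lemmas. The first uses the standard $\bar\partial$ method for solving a difference equation.

\begin{proof}[Proof of Lemma~\ref{lem:time}]
For $x_0\ge10$, to be chosen below, let
\[
\Pi:=\{t\in\Sigma:\Re t<x_0+1\},\qquad\Pi':=\{t\in\Sigma:\Re t<x_0+2\}.
\]
Let $\chi(t)=\chi_0(\Re t-x_0)$, where $\chi_0$ is a fixed smooth function equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. Given a bounded holomorphic function $u$ on $\Pi$, define a smooth function $\tilde u$ on $\Pi'$ by
\[
\tilde u(t)=(\chi(t)-1)u(t),\qquad\tilde u(t+1)=\chi(t)u(t)\qquad(t\in\Pi),
\]
and by $\tilde u=0$ on the line $\Re t=x_0+1$. Then $\bar\partial\tilde u$ is the $1$-periodic extension of $u\,\bar\partial\chi$. The distribution $\bar\partial\cot(\pi t)$ is the sum of the unit masses at the integers. Hence, with $dA$ denoting area measure,
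\[
\mathcal Gu(t):=\tilde u(t)-\int_\Pi\cot\bigl(\pi(t-s)\bigr)\,u(s)\,\bar\partial\chi(s)\,dA(s)
\]
is holomorphic on $\Pi'$. It satisfies
\[
\mathcal Gu(t+1)-\mathcal Gu(t)=u(t)\quad(t\in\Pi),\qquad\|\mathcal Gu\|_\infty\le C_L\|u\|_\infty,
\]
where $C_L\geq 1$ does not depend on $x_0$. The linear operator $\mathcal G$ preserves holomorphic dependence on a parameter.

Since $P(z,0)=e^{-z}$, we can choose $x_0$ large and then $\epsilon$ small so that $\epsilon|\lambda^t|<\epsilon_*$ on $\Sigma$ and
\[
|P(z,\epsilon\lambda^tv)|\le\frac1{10C_L}\qquad(t\in\Pi,\ |z-t|\le2,\ v\in\D).
\]
By Cauchy's estimate, $\partial_zP$ obeys the same bound for $|z-t|\le1$. Therefore
\[
U\longmapsto\mathcal G\bigl[P\bigl(t+U(t,v),\epsilon\lambda^tv\bigr)\bigr]
\]
is a contraction of the closed ball of radius $1/10$ in $H^\infty(\Pi'\times\D)$ into itself. Its fixed point satisfies $U(t+1,v)=U(t,v)+P(\Psi(t,v))$ for $t\in\Pi$, which is \eqref{eq:conj} on $\Pi\times\D$. The formula $\Psi(t+n,v):=F^n(\Psi(t,v))$, for $t\in\Pi'$, is thus consistent on overlaps. It extends $U$ holomorphically to $\Sigma\times\D$, and \eqref{eq:conj} holds throughout.

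The closed $1$-neighbourhood $K$ of $\Pi'$ is a compact subset of $B$. Since $B$ bulges, Lemma~\ref{lem:normal} and \eqref{eq:fatou} give $|z_n|\le C(n+1)^2$, for some $C$ and all $n$, on a neighbourhood of $K\times\{0\}$. If $\epsilon$ was chosen small enough, this neighbourhood contains $\Psi(\Pi'\times\D)$. This proves \eqref{eq:poly}.

Finally, $t+n+U(t+n,0)=f^n(t+U(t,0))$. Applying \eqref{eq:fatou} with $t\in\Pi'$ gives $|U(\cdot,0)|\le\frac1{10}+3e^{-9}\le\frac15$ on $\Sigma$. Applying it again with arbitrary $t\in\Sigma$ gives the second estimate in \eqref{eq:fiber}.
\end{proof}

In the next proof we select a point which nearly maximizes a weighted supremum, as in the proof of Zalcman's lemma \cite{Zalcman}. Step 2 is a variant of Bohr's covering theorem, in which large values of a function force its image to surround a large disk. We use two classical facts.
\begin{itemize}
\item The hyperbolic density of a simply connected domain $\Omega\subsetneq\C$ lies between $\frac1{2\dist(z,\partial\Omega)}$ and $\frac2{\dist(z,\partial\Omega)}$. We write $d_\Omega$ for the hyperbolic distance.
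\item (Hadamard's three circles theorem.) Consider concentric closed disks of radii $R_1<R_2<R_3$, and let $X,Y\ge0$. If $\phi$ is holomorphic near the largest disk, with $|\phi|\le e^{Y}$ there and $|\phi|\le e^{-X}$ on the smallest, then on the middle one
\begin{equation}\label{eq:three}
\log|\phi|\le Y-\frac{\log(R_3/R_2)}{\log(R_3/R_1)}\,X.
\end{equation}
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Put $b:=(2\pi+1)/\gamma$ and $p:=64(b+2)$. For $(t,v)\in\Sigma\times\D$ and $N\ge1$, let
\[
\delta(t,v):=\min\{L-|\Im t|,\,1-|v|\},\qquad
\mathcal M_N:=\sup_{\Sigma\times\D}\ \delta(t,v)^p\,e^{-\Re t/N}\,|U(t,v)|.
\]
By \eqref{eq:poly}, $\mathcal M_N$ is finite. We show that it is bounded independently of $N$. The lemma then follows by letting $N\to\infty$.

Suppose that $\mathcal M_N\ge2$. Choose $(t_*,v_*)$ at which the expression under the supremum is at least $\mathcal M_N/2$, and write
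\[
M:=|U(t_*,v_*)|,\qquad\delta:=\delta(t_*,v_*).
\]
Then $M\ge\mathcal M_N/2$ and $M^{-1/p}\le\delta\le1$. We will reach a contradiction when $M$ exceeds a constant independent of $N$. Below, $M$ is assumed large in this sense. The letters $C$ and $c$ denote positive constants, which may change from line to line and depend only on $\lambda$, $L$, $x_0$ and $C_0$.

\smallskip
\noindent\emph{Step 1: The first large value along the orbit.}
By the choice of $(t_*,v_*)$,
\begin{equation}\label{eq:apriori}
|U(t,v)|\le2^{p+1}M\max\{1,e^{\Re(t-t_*)}\}\qquad\text{whenever }\delta(t,v)>\delta/2.
\end{equation}
Let $k\ge0$ be the largest integer such that $t_*-k\in\Sigma$ and $|U(t_*-k,v_*)|\ge M/2$. Put $t_1:=t_*-k$ and $x_1:=\Re t_1$. By \eqref{eq:poly}, $x_1\ge cM^{1/2}$. Set
\[
j:=\lceil2\gamma^{-1}\log M\rceil,\qquad n:=k+j,\qquad\rho:=M^{1/4}.
\]
Thus $|\lambda|M^{-2}\le|\lambda|^j\le M^{-2}$, and $j/\rho$ and $\rho/x_1$ are as small as we wish. Define
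\[
E(z,w):=z_n(z,w)-z-n,\qquad Q(t,v):=E(\Psi(t,v))=U(t+n,v)-U(t,v).
\]
Our goal is to prove that
\begin{equation}\label{eq:goal}
|Q(t_1-j,v_*)|\le1.
\end{equation}
Since $t_1-j+n=t_*$, this gives $|U(t_1-j,v_*)|\ge M-1\ge M/2$. As $t_1-j\in\Sigma$, this contradicts the maximality of $k$.

Let $A:=2+2/\gamma$. Suppose that $\delta(t,v)>\delta/2$ and $\Re t<x_1+1$. Then $\Re(t+n-t_*)<j+1$, so \eqref{eq:apriori} gives
\begin{equation}\label{eq:Q}
|Q(t,v)|\le CMe^j<M^A.
\end{equation}
For the same $(t,v)$, apply the Schwarz lemma in the disk $|v|<1-\delta/2$. Together with \eqref{eq:fiber}, it gives
\begin{equation}\label{eq:small}
|U(t,v)|\le\tfrac15+CM|v|,\qquad|Q(t,v)|\le4e^{-\Re t}+4M^A|v|.
\end{equation}
Finally, $|U(t_1,\cdot)|\le2^{p+1}M$ on $\D(v_*,\delta/2)$. With $c_1:=2^{-p-5}$, the Schwarz lemma shows that
\begin{equation}\label{eq:large}
|U(t_1,v)|\ge M/4\qquad\text{for }v\in\cD(v_*,c_1\delta).
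\end{equation}

\smallskip
\noindent\emph{Step 2: $E$ is controlled on a large disk in one fiber.}
Fix $v\in\cD(v_*,c_1\delta)$, and put
\[
W:=\epsilon\lambda^{t_1}v,\qquad\nu(s):=\lambda^{t_1-s}v,\qquad Z(s):=s+U(s,\nu(s)).
\]
Then $\Psi(s,\nu(s))=(Z(s),W)$. We claim that
\begin{equation}\label{eq:disk}
|E(z,W)|<M^A\qquad\text{for }z\in\D(t_1,4\rho).
\end{equation}
The function $Z$ is holomorphic on the convex domain
\[
\Gamma:=\{s: x_0<\Re s<x_1+1,\ |\Im s|<L-\delta/2,\ |\nu(s)|<1-\delta/2\}.
\]
By \eqref{eq:Q}, $|E(Z(s),W)|=|Q(s,\nu(s))|<M^A$ on $\Gamma$. For $|\Im s|<L$ we have
\begin{equation}\label{eq:nu}
|\nu(s)|\le e^{2\pi L-\gamma(x_1-\Re s)}.
\end{equation}
Hence $\Gamma$ contains the rectangle
\[
\mathcal R:=\{x_0<\Re s<x_1-bL,\ |\Im s|<L-1/2\}.
\]
It also contains $\D(t_1,c_2\delta)$, where $c_2:=\min\{1/2,1/(4|\ell|)\}$. Indeed, on this disk $|\nu(s)|<(1-3\delta/4)e^{\delta/4}\le1-\delta/2$. Moreover, \eqref{eq:small} and \eqref{eq:nu} give
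\begin{equation}\label{eq:tail}
|Z(s)-s|\le1/4\qquad\text{for }s\in\Gamma\text{ with }\Re s\le x_1-j.
\end{equation}

Consider the real points $s_0:=x_1-j$ and $s_1:=x_1-(b+1)L$. Every point of the segment $[s_0,s_1]$ is the center of a disk of radius $L/2$ contained in $\mathcal R$. Since $L\ge64/\gamma$,
\[
d_\Gamma(s_0,s_1)\le4j/L\le\tfrac18\log M+C.
\]
By convexity, for $0\le\tau\le1$ the distance from $(1-\tau)t_1+\tau s_1$ to $\partial\Gamma$ is at least $(1-\tau)c_2\delta+\tau L/2\ge c_2\delta+\tau L/4$. As $|t_1-s_1|\le(b+2)L$, we obtain
\[
d_\Gamma(s_1,t_1)\le\int_0^1\frac{2(b+2)L}{c_2\delta+\tau L/4}\,d\tau\le8(b+2)\log\frac1\delta+C\le\tfrac18\log M+C.
\]
Therefore
\begin{equation}\label{eq:hyp}
d_\Gamma(s_0,t_1)\le\tfrac14\log M+C.
\end{equation}

Let $\Omega$ be the component of $\{z\in\C:|E(z,W)|<M^A\}$ which contains $Z(\Gamma)$. The function $E(\cdot,W)$ is entire, so $\Omega$ is simply connected by the maximum principle. Suppose that \eqref{eq:disk} fails. Then there is a point $\xi\in\D(t_1,4\rho)\setminus\Omega$, and the hyperbolic density of $\Omega$ at $z$ is at least $1/(2|z-\xi|)$. By \eqref{eq:large} and \eqref{eq:tail},
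\[
|Z(t_1)-\xi|\ge M/5,\qquad|Z(s_0)-\xi|\le5\rho.
\]
The Schwarz--Pick lemma now gives
\[
d_\Gamma(s_0,t_1)\ge d_\Omega\bigl(Z(s_0),Z(t_1)\bigr)\ge\frac12\log\frac{M}{25\rho}=\tfrac38\log M-\log5.
\]
For large $M$ this contradicts \eqref{eq:hyp}, and \eqref{eq:disk} is proved.

\smallskip
\noindent\emph{Step 3: Smallness spreads along the fiber.}
Keep $v$ fixed, and let $s_2:=x_1-\rho$. The disk $\cD(s_2,1)$ lies in $\mathcal R$, and on it $\rho\le\Re s\le x_1-\rho+1\le x_1-j$. By \eqref{eq:small} and \eqref{eq:nu},
\[
|E(Z(s),W)|=|Q(s,\nu(s))|\le4e^{-\rho}+CM^Ae^{-\gamma\rho}\le e^{-c\rho}\qquad\text{on }\cD(s_2,1).
\]
By \eqref{eq:tail} and Rouch\'e's theorem, $Z(\D(s_2,1))\supset\cD(s_2,1/2)$. Thus $|E(\cdot,W)|\le e^{-c\rho}$ on $\cD(s_2,1/2)$. On $\cD(s_2,2\rho)\subset\D(t_1,4\rho)$ we have the bound \eqref{eq:disk}. Applying \eqref{eq:three} with the radii $1/2$, $3\rho/2$ and $2\rho$, we get
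\[
\log|E(\cdot,W)|\le-\frac{c\rho}{\log M}\qquad\text{on }\cD(s_2,3\rho/2).
\]
The point $t_1-j$ belongs to $\Gamma$, and $\nu(t_1-j)=\lambda^jv$. By \eqref{eq:tail}, $Z(t_1-j)\in\cD(s_2,3\rho/2)$. All constants were independent of $v$, so we have shown that
\begin{equation}\label{eq:frozen}
\log|Q(t_1-j,\lambda^jv)|\le-\frac{c\rho}{\log M}\qquad\text{for every }v\in\cD(v_*,c_1\delta).
\end{equation}

\smallskip
\noindent\emph{Step 4: Smallness spreads across the fibers.}
We apply \eqref{eq:three} to $Q(t_1-j,\cdot)$ on the disks centered at $\lambda^jv_*$ with radii
\[
R_1=M^{-3},\qquad R_2=1-7\delta/8,\qquad R_3=1-3\delta/4.
\]
Since $c_1\delta|\lambda|^j\ge M^{-3}$, the estimate \eqref{eq:frozen} holds on the smallest disk. We have $|\lambda^jv_*|\le M^{-2}<\delta/8$ and $|v_*|\le1-\delta$. So the middle disk contains $v_*$, and the largest lies in $\{|v|<1-\delta/2\}$, where \eqref{eq:Q} holds. As $\log(R_3/R_2)\ge\delta/8$ and $\log(R_3/R_1)\le3\log M$, we conclude that
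\[
\log|Q(t_1-j,v_*)|\le A\log M-\frac{c\,\delta\rho}{(\log M)^2}.
\]
The right-hand side is negative for large $M$, because $\delta\rho\ge M^{1/4-1/p}\ge M^{1/8}$. This proves \eqref{eq:goal} and the lemma.
\end{proof}

\begin{rem}
The proof uses that all of $B$ bulges, since the half-strip $\Sigma$ has to be wide. When $\lambda\ne0$, it makes no assertion about Baker domains which bulge only partially in the sense of \cite{Pot}.
\end{rem}

\section{Baker domains at the threshold}\label{sec:threshold}

We begin with the growth conditions.

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
For an integer $R$ and $\epsilon\le\eta$ we have $S_n(R,\epsilon)\le r_n(\epsilon)M_h(n+R)$. In case (1) this is summable. In case (2) it is at most $\epsilon^{d^n}\exp(Cd^{n+R})$ for some $C$, which is bounded when $\epsilon$ is small. The first assertions of (1) and (2) therefore follow from parts (2) and (1) of the Main Theorem.

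If $\lambda=0$ and $h=h(z)$, then $S_n(R,\epsilon)=\epsilon^{d^n}\max_{\cD(n,R)}|h|$. This is bounded for some $\epsilon$ exactly when $\log^+\max_{\cD(n,R)}|h|=O(d^n)$. Requiring this for every $R$ is the stated condition on half-strips.

Finally, suppose that $0<\lambda<1$, that $h=h(z)$ has non-negative coefficients, and that $B$ bulges. By Theorem~\ref{thm:rigid} and Cauchy's estimate, the numbers $\beta_n:=\partial_wz_n(2,0)$ are bounded. With $a_n:=f^n(2)\ge n+2$, they satisfy
\[
\beta_0=0,\qquad\beta_{n+1}=(1-e^{-a_n})\beta_n+\lambda^nh(a_n).
\]
Since $\prod_n(1-e^{-a_n})\ge1/2$ and $h(a_n)\ge h(n)=M_h(n)$, we get $\beta_n\ge\frac12\sum_{i<n}\lambda^iM_h(i)$. Hence the series converges.
\end{proof}

For the last part of the Main Theorem we need the following result. The sufficiency of the Brjuno condition is Brjuno's theorem (see \cite[\S11]{Milnor}), and its necessity for this family is due to Geyer.

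\begin{thm}[\cite{Geyer}]\label{thm:geyer}
Let $\mu=e^{2\pi i\theta}$ with $\theta$ irrational. The map $v\mapsto\mu ve^v$ is linearizable at $0$ if and only if $\theta$ is a Brjuno number.
\end{thm}

If $\mu$ is a root of unity, the map is not linearizable, since none of its iterates is the identity.

\begin{proof}[Proof of the Main Theorem, part \textup{(3)}]
Let $\mu:=\lambda e^c$. We have $S_n(R,\epsilon)=\epsilon e^{|c|R}|\mu|^n$. By part (2), $B$ bulges if $|\mu|<1$ and does not bulge if $|\mu|>1$.

Assume that $|\mu|=1$; in particular $c\neq0$. It suffices to show that $B$ bulges if and only if $G(v):=\mu ve^v$ is linearizable at $0$. Put $v_n:=cw_ne^{cz_n}$, and let $\tilde g(w):=g(w)/(\lambda w)$, so that $\tilde g(0)=1$. Then
\begin{equation}\label{eq:v}
z_{n+1}=z_n+1+e^{-z_n}+\frac{v_n}{c},\qquad v_{n+1}=\sigma_nG(v_n),\qquad\sigma_n:=\tilde g(w_n)\exp(ce^{-z_n}).
\end{equation}

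Suppose first that $B$ bulges, and fix $a\in B$. By Theorem~\ref{thm:rigid}, the functions $z_n(a,\cdot)-n$ are uniformly bounded on a small disk $\D(0,\epsilon)$. Hence $\sigma_n\to1$ uniformly on this disk, and the functions
\[
v_n(w)=c\,\mu^n\,\frac{g^n(w)}{\lambda^n}\,e^{c(z_n(a,w)-n)}
\]
are uniformly bounded there. They vanish at $0$, and $|v_n'(0)|=|c\,e^{c(f^n(a)-n)}|$ is bounded away from zero. So a subsequence $v_{n_i}$ converges locally uniformly to a non-constant function $v_\infty$ with $v_\infty(0)=0$. By \eqref{eq:v}, $v_{n_i+k}\to G^k\circ v_\infty$ for each $k$. The iterates of $G$ are therefore uniformly bounded on $v_\infty(\D(0,\epsilon))$, which is a neighbourhood of $0$. Any limit of the averages $\frac1n\sum_{k<n}\mu^{-k}G^k$ then linearizes $G$.

Conversely, suppose that $G$ is linearizable. There are a neighbourhood $\Delta\subset\D(0,|c|/4)$ of $0$ and a conformal map $\phi\colon\Delta\to\D$ such that $\phi(0)=0$, $G(\Delta)=\Delta$ and $\phi\circ G=\mu\phi$. There are also $C,\kappa>0$ with the following property: if $|\phi(v)|\le1/2$ and $|\sigma-1|\le\kappa$, then $\sigma v\in\Delta$ and
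\[
|\phi(\sigma v)|\le(1+C|\sigma-1|)\,|\phi(v)|.
\]
For $\Re z_n>0$ and $w$ small, $|\sigma_n-1|=O(|\lambda|^n|w|+e^{-\Re z_n})$. We can thus choose $x\ge2$ and $\epsilon>0$ so that, for every $n$, the conditions $|w|<\epsilon$ and $\Re z_i\ge x+i/2$ for $0\le i\le n$ imply
\[
|\sigma_n-1|\le\kappa,\qquad\prod_{i\le n}(1+C|\sigma_i-1|)\le2.
\]
Consider the open set of points $(z,w)$ with $\Re z>x$, $|w|<\epsilon$ and $cwe^{cz}\in\phi^{-1}(\D(0,1/4))$. On this set, \eqref{eq:v} and induction give
\[
\Re z_n\ge x+\frac n2,\qquad v_n\in\Delta,\qquad|\phi(v_n)|\le\frac14\prod_{i<n}(1+C|\sigma_i-1|)\le\frac12.
\]
Here we use that $|e^{-z_n}|$ and $|v_n/c|$ are at most $1/4$. By Lemma~\ref{lem:normal}, $\{\Re z>x\}\times\{0\}$ lies in the Fatou set of $F$. Every orbit in $B$ enters the half-plane $\{\Re z>x\}$, so $B$ bulges.
\end{proof}

\end{document}
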